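\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Thermal radiation in Lipschitz cavities:\\ The area term from a first order approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use the massless DKP formalism to study thermal radiation in a perfectly conducting cavity whose wall is only Lipschitz. The cavity may contain a lossless anisotropic medium or lie in a stationary gravitational field. After solving the constraints we prove that $\ln Z=c_3T^3+c_2T^2+o(T^2)$, where $c_3$ is a volume integral and $c_2$ an integral over the wall. The area term vanishes for every empty cavity, in flat or curved space-time, but it can be present in a birefringent medium. For a homogeneous filling we also obtain two terms for the Riesz means of every positive order, and we count the modes below the frequency $\lambda$ with an error $O(\lambda^2\ln\lambda)$.
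\end{abstract}

\section{Introduction}

Black-body radiation is the oldest problem of Quantum Field Theory at Finite Temperature. Its gauge invariant functional treatment is due to Bernard \cite{Bernard}. Casana, Pimentel and Valverde \cite{CPV} derived it from the massless Duffin-Kemmer-Petiau (DKP) theory \cite{HC}, which is of first order in the derivatives. In flat space-time and infinite volume they found the Planck partition function, whose thermal part is $\ln Z=\pi^2VT^3/45$, and they proposed curved space-time as the next problem.

The accuracy of this formula in a finite cavity has been studied since Weyl \cite{Weyl}. For an empty cavity with a smooth conducting wall, Balian and Bloch \cite{BB} found that there is no correction proportional to the area, and higher corrections are given in \cite{BD,BGH}. In the same setting Safarov \cite{Safarov} counted the modes with an error $O(\lambda^2)$, and $o(\lambda^2)$ under a condition on the billiard flow. Thermal fields on smooth static and stationary backgrounds are treated in \cite{curved}.

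On the other hand, much less is known for Lipschitz walls, which may have edges, corners and corrugations on all scales. The volume term was established by Birman and Solomyak \cite{BS} and extended to non-smooth media in \cite{BF}. A remainder estimate was given by Veniaminov \cite{Ven}. To our knowledge none of these results reaches the order of the area term. For a \emph{scalar} field that term was obtained by Brown \cite{Brown} for the heat trace and by Frank and Larson \cite{FL} for the Riesz means. Their proofs use pointwise bounds on the heat kernel up to the wall. Such bounds fail for the electromagnetic field, whose modes can be unbounded at a re-entrant edge \cite{CD}.

The purpose of this work is to determine the area term for every Lipschitz cavity, allowing for a medium and for a stationary metric (Theorem \ref{T1}). For an empty cavity $\Omega$ the result is (Theorem \ref{T2})
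\begin{equation}
\ln Z=\frac{\pi^2T^3}{45}\int_\Omega\frac{\sqrt{-g}}{g_{00}^{2}}\,d^3x+o(T^2),\qquad T\to\infty. \label{tolman}
\end{equation}
As far as we know this is new even in Minkowski space-time. The first order formalism suits the problem because the geometry appears only in the algebraic term of the Lagrangian. Flattening a rough wall turns it into a bounded measurable medium, as in the work of Picard \cite{Picard}. Our main step is to show that local traces depend continuously on such a medium under convergence in measure. This takes the place of the pointwise bounds. We combine it with Brown's idea of using the flatness of the wall at almost every point, and with the finite propagation speed method \cite{Seeley,CGT}.

In section 2 we write the DKP theory in a cavity, and in section 3 we solve its constraints. Section 4 contains the expansion of the partition function, and section 5 the counting of modes. We close with our conclusions.

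\section{The Massless DKP Theory in a Cavity}

In its spin 1 sector the real DKP field $\psi$ has ten components. The projector $1-\gamma$ of the DKP algebra selects the potentials $(A^0,\mathbf A)$, and $\gamma$ selects six fields $(\mathbf D,\mathbf H)$. Up to the labelling of the components and a total derivative, the Lagrangian is
\begin{equation}
\mathcal L=-\mathbf D\cdot(\partial_t\mathbf A+\nabla A^0)-\mathbf H\cdot\curl\mathbf A-W(\mathbf D,\mathbf H), \label{lag}
\end{equation}
with $W=\frac12(\mathbf D^2-\mathbf H^2)$ in empty flat space. A medium or a metric changes only $W$. Given a real symmetric positive $6\times6$ matrix $M(x)$, we put
\[
w(\mathbf D,\mathbf B)=\tfrac12(\mathbf D,\mathbf B)\cdot M^{-1}(\mathbf D,\mathbf B),\qquad
W(\mathbf D,\mathbf H)=\min_{\mathbf B}\,[\,w(\mathbf D,\mathbf B)-\mathbf H\cdot\mathbf B\,].
\]
Then (\ref{lag}) gives the Maxwell equations for $\mathbf E=-\partial_t\mathbf A-\nabla A^0$ and $\mathbf B=\curl\mathbf A$, with $(\mathbf D,\mathbf B)=M(\mathbf E,\mathbf H)$.

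A lossless non-dispersive crystal has $M=\varepsilon\oplus\mu$. The vacuum of a stationary metric
\[
ds^2=|g_{00}|\left[-(dt+\mathbf a\cdot d\mathbf x)^2+\hat g_{ij}\,dx^idx^j\right],\qquad \hat g^{ij}a_ia_j<1,
\]
with $\hat g$ positive definite, corresponds to \cite{LL}
\begin{equation}
\mathbf D=\varepsilon\mathbf E+\mathbf a\times\mathbf H,\qquad
\mathbf B=\varepsilon\mathbf H-\mathbf a\times\mathbf E,\qquad
\varepsilon^{ij}=\sqrt{\det\hat g}\;\hat g^{ij}. \label{grav}
\end{equation}

We call a measurable real symmetric $M$ \emph{$m$-admissible} if $m^{-1}\le M\le m$. Our hypotheses are the following.
\begin{itemize}
\item The cavity $\Omega\subset\R^3$ is a bounded Lipschitz domain of any topology. That is, near each point of the wall and in suitable Cartesian axes, it is the region above the graph of a Lipschitz function.
\item The physical medium $M$ is $m$-admissible and Lipschitz continuous on $\R^3$. Only its values in $\Omega$ matter.
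\end{itemize}

For an open set $U$, let $X(U)$ be the space of square integrable vector fields with square integrable curl, and $X_0(U)$ the closure in it of the smooth compactly supported fields. The wall is a perfect conductor, which means $\mathbf A\in X_0(\Omega)$. We take each component of the wall to be neutral.

\section{Constraint Analysis}

The Lagrangian (\ref{lag}) gives ten primary constraints,
\[
\pi_{A^0}\approx0,\qquad \pi_{\mathbf A}+\mathbf D\approx0,\qquad \pi_{\mathbf D}\approx0,\qquad \pi_{\mathbf H}\approx0,
\]
and their preservation in time gives four secondary ones,
\[
\nabla\cdot\mathbf D\approx0,\qquad \curl\mathbf A+\partial W/\partial\mathbf H\approx0 .
\]
Since $\partial^2W/\partial\mathbf H^2$ is negative definite, the last three determine $\mathbf H$. The classification is therefore the one found in flat space in \cite{CPV}: $\pi_{A^0}$ and $\nabla\cdot\pi_{\mathbf A}$ are first class, and twelve constraints are second class. Eliminating the latter leaves the Hamiltonian $\int_\Omega w(\mathbf D,\curl\mathbf A)\,dx$ and the bracket $\{A_i(x),D_j(y)\}=-\delta_{ij}\delta(x-y)$.

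The gauge transformations add to $\mathbf A$ the gradient of a function that is constant on each component of the wall. These gradients are the curl-free elements of $X_0$. Gauss' law and the neutrality of the wall say that $\mathbf D$ is orthogonal to them.

\subsection{Physical modes}

On $L^2(U;\mathbb C^6)$ consider the self-adjoint operators
\[
\cC=\begin{pmatrix}0&i\curl\\-i\curl&0\end{pmatrix}\ \text{ on }X_0(U)\oplus X(U),\qquad
\cH_{U,M}=M^{-1/2}\,\cC\,M^{-1/2}.
\]
We use the following result \cite{BS}. \emph{If $U$ is a bounded Lipschitz domain, the spectrum of $\cC$ on $(\ker\cC)^\perp$ is discrete, with $O(\lambda^3)$ eigenvalues in $[-\lambda,\lambda]$.} Thus $\Ran\cC$ is closed. The inverse $G$ of $\cC$ on its range, extended by zero on the kernel, lies in the Schatten class $\mathfrak S_4$, that is, $\Tr G^4<\infty$.

Let $P$ be the orthogonal projection on $\Ran\cC$. For any admissible $M$ put
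\begin{equation}
L_M=M^{-1/2}(PM^{-1}P)^{-1}P,\qquad G_M=L_M\,G\,L_M^*, \label{GM}
\end{equation}
where the inverse is taken on $\Ran\cC$. The operator $G_M$ vanishes on $\ker\cH_{U,M}=M^{1/2}\ker\cC$ and has its range in $\Ran\cH_{U,M}=M^{-1/2}\Ran\cC$. For $r\in\Ran\cC$ we have $L_M^*M^{-1/2}r=r$. Since $\cC=\cC P$,
\[
\cH_{U,M}\,G_M\,M^{-1/2}r=M^{-1/2}\,\cC\,PM^{-1}(PM^{-1}P)^{-1}Gr=M^{-1/2}r .
\]
Hence $G_M\in\mathfrak S_4$ is the inverse of $\cH_{U,M}$ on its range.

Complex conjugation changes the sign of $\cH=\cH_{\Omega,M}$. Its non-zero eigenvalues are therefore $\pm\omega_j$, with orthonormal eigenvectors $u_j,\bar u_j$, where $0<\omega_1\le\omega_2\le\dots$ and $\sum_j\omega_j^{-4}<\infty$.

The reduced phase space consists of the real pairs $(\mathbf D,\mathbf B)\in\Ran\cC$. In terms of $u=M^{-1/2}(\mathbf D,\mathbf B)$ the energy is $\frac12\|u\|^2$, and $\{\langle p,u\rangle,\langle q,u\rangle\}=\langle p,-i\cH q\rangle$ for real $p,q$ in the domain of $\cH$. The amplitudes $c_j=\omega_j^{-1/2}\langle u_j,u\rangle$ then satisfy $\{c_j,\bar c_k\}=-i\delta_{jk}$ and $\{c_j,c_k\}=0$, and the energy is $\sum_j\omega_j|c_j|^2$.

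\section{The Partition Function}

Quantizing these oscillators and measuring the energy from the ground state, we have
\[
\ln Z=-\sum_j\ln\left(1-e^{-\omega_j/T}\right).
\]
We shall expand all sums of this type at once.

For a constant $M$ and $\xi\ne0$, the symbol $\cH_M(\xi)$ of $\cH_{\R^3,M}$ has two positive eigenvalues $\omega_\pm(\xi)$, two negative ones and two zeros. We define
\[
v(M)=\frac1{(2\pi)^3}\sum_\pm\big|\{\xi:\omega_\pm(\xi)<1\}\big|,\qquad \cV=\int_\Omega v(M(x))\,dx .
\]
In empty flat space $v=1/3\pi^2$. The symbol is linear in $\xi$, so for a Schwartz function $f$ with $f(0)=0$ the trace of $f(\cH_{\R^3,M})$ per unit volume is
\begin{equation}
e^0(M)=\int\frac{d^3\xi}{(2\pi)^3}\,\tr f(\cH_M(\xi))=v(M)\int_{\R}3\omega^2f(\omega)\,d\omega . \label{free}
\end{equation}
Our task is to find, for even $f$, the limit as $T\to\infty$ of
\[
R_T(f)=\frac1{T^2}\Big[\sum_jf(\omega_j/T)-\cV\,T^3\int_0^\infty3\omega^2f\,d\omega\Big].
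\]
We write $\hat f(t)=\int e^{-it\omega}f(\omega)\,d\omega$, and $\cS_1$ for the space of real even Schwartz functions with $\hat f$ supported in $[-1,1]$.

\subsection{Local traces}

We need three properties of $\cH_{U,M}$. They hold for media that are merely measurable.

\medskip\noindent\textbf{(A) Dependence on the medium.} \emph{Let $Q$ be a bounded Lipschitz domain and $f$ a Schwartz function with $f(0)=0$. On the $m$-admissible media, $M\mapsto f(\cH_{Q,M})$ is a bounded map into the trace class. It is Lipschitz continuous and Fr\'echet differentiable with respect to the $L^\infty$ norm of $M$. It is also continuous, in trace norm, under convergence of $M$ in measure.}

\smallskip
Indeed, $F(y)=y^{-4}f(1/y)$, with $F(0)=0$, is smooth on $\R$. Because $f(0)=0$, the infinite dimensional kernel does not contribute, and
\begin{equation}
f(\cH_{Q,M})=G_M^4\,F(G_M). \label{factor}
\end{equation}
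The $G_M$ are uniformly bounded, so we may cut $F$ off to a compactly supported function. By Duhamel's formula, a self-adjoint perturbation $Y$ of $G_M$ changes $e^{itG_M}$ by a term linear in $Y$, of norm at most $|t|\,\|Y\|$, plus a remainder of norm at most $t^2\|Y\|^2/2$. Integrating against $\hat F$ shows that $F(G_M)$ is a Lipschitz and differentiable function of $G_M$ in operator norm. By (\ref{GM}), $M\mapsto G_M$ is smooth from $L^\infty$ to $\mathfrak S_4$, and it is bounded together with its derivative. H\"older's inequality in (\ref{factor}) now gives all the assertions except the last.

Suppose that $M_n\to M$ in measure. The multiplication operators $M_n^{-1}$ and $M_n^{-1/2}$ converge strongly. So do the uniformly bounded inverses $(PM_n^{-1}P)^{-1}$, and hence $L_{M_n}\to L_M$ strongly. Approximating $G$ by operators of finite rank, we get $L_{M_n}G\to L_MG$ in $\mathfrak S_4$, and by taking adjoints $GL_{M_n}^*\to GL_M^*$. Thus $G_{M_n}\to G_M$ in $\mathfrak S_4$, and (\ref{factor}) converges in trace norm.

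\medskip\noindent\textbf{(B) Locality.} \emph{Let $S$ be compact and $d>0$. Suppose that two pairs $(U,M)$ and $(U',M')$, with $m$-admissible media, coincide in an open set $O$ containing all points at distance at most $md$ from $S$. If $f$ is a Schwartz function with $\hat f$ supported in $[-d,d]$, then $f(\cH_{U,M})u=f(\cH_{U',M'})u$ for every $u$ supported in $S$.}

\smallskip
Call the two operators $\cH$ and $\cH'$. A bounded Lipschitz function $q$ preserves the domain of $\cH$, and $[\cH,q]$ is multiplication by a matrix of norm at most $m|\nabla q|$. If $q$ is real and $|\nabla q|\le1$, Gronwall's inequality gives $\|e^{cq}e^{-it\cH}u\|\le e^{cm|t|}\|e^{cq}u\|$ for $c>0$. Taking $q=\min\{\dist(\cdot,S),2md\}$ and $c\to\infty$, we see that for $|t|\le d$ the wave $e^{-it\cH}u$ stays within distance $md$ of $S$.

Choose $\eta\in C_c^\infty(O)$ equal to one near that region. It maps the domain of $\cH'$ into that of $\cH$, and $\cH\eta-\eta\cH'$ is a multiplication operator supported where $\nabla\eta\neq0$. So $\langle e^{-it\cH}u,\eta\, e^{-it\cH'}u'\rangle$ is constant on $|t|\le d$ for every $u'$ in the domain of $\cH'$. This means that $e^{-it\cH}u=e^{-it\cH'}u$ there, and Fourier inversion gives (B).

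\medskip\noindent\textbf{(C) Change of coordinates.} \emph{Let $\Phi:U'\to U$ be bi-Lipschitz with Jacobian matrix $J$ and $\det J>0$. Put $\mathbf J=J\oplus J$ and}
\[
M'=(\det J)\,\mathbf J^{-1}(M\circ\Phi)\,\mathbf J^{-T}.
\]
\emph{There is a unitary map taking $\cH_{U,M}$ to $\cH_{U',M'}$, and multiplication by any bounded scalar function $\chi$ to multiplication by $\chi\circ\Phi$.}

\smallskip
Here we use the standard fact \cite{Picard} that the pull-back $\mathbf E'=J^T\,\mathbf E\circ\Phi$ maps $X(U)$ onto $X(U')$ and $X_0(U)$ onto $X_0(U')$, with $\curl\mathbf E'=(\det J)J^{-1}(\curl\mathbf E)\circ\Phi$. Pulling back $\mathbf H$ in the same way, the required map is $M^{1/2}(\mathbf E,\mathbf H)\mapsto M'^{1/2}(\mathbf E',\mathbf H')$.

\subsection{Contributions of the interior and of the wall}

In this subsection $f\in\cS_1$, $f(0)=0$ and $h=1/T$. Let $\chi$ be the characteristic function of the unit ball divided by its volume, and put
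\[
\tau(U,M)=\Tr\big[f(\cH_{U,M})\,\chi\big],\qquad
e_h(x)=\tau\Big(\frac{\Omega-x}{h},\,M(x+h\,\cdot)\Big).
\]
By scaling, $e_h(x)=\Tr[f(h\cH)\,\chi((\cdot-x)/h)]$. Its integral over $x\in\R^3$ is $2h^3\sum_jf(h\omega_j)$, so
\begin{equation}
R_T(f)=\frac1{2h}\int_{\R^3}\big[e_h(x)-1_\Omega(x)\,e^0(M(x))\big]\,dx . \label{Rloc}
\end{equation}

\emph{The interior.} Let $Q=(-m-2,m+2)^3$, $\rho=2m+4$ and $\Psi(M)=\tau(Q,M)$. Let $\Omega_h$ be the set of $x$ for which the ball of radius $\rho h$ about $x$ lies in $\Omega$. By (B), $e_h(x)=\Psi(M(x+h\,\cdot))$ on $\Omega_h$, and $\Psi(M_0)=e^0(M_0)$ for constant $M_0$. By (A), $|e_h(x)-e^0(M(x))|\le Ch$ on $\Omega_h$.

The inversion $u(z)\mapsto u(-z)$ changes the sign of $\cC$, while $f$ and $\chi$ are even. Hence $\Psi$ is unchanged when $M(z)$ is replaced by $M(-z)$, and its derivative at a constant medium vanishes on odd perturbations. By Rademacher's theorem, for almost every $x$ we have $M(x+hz)=M(x)+h\,z\cdot\nabla M(x)+o(h)$ uniformly on $Q$. The linear term is odd, so $e_h(x)-e^0(M(x))=o(h)$. Dominated convergence gives
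\begin{equation}
\frac1h\int_{\Omega_h}\big|e_h(x)-e^0(M(x))\big|\,dx\longrightarrow0 . \label{bulk}
\end{equation}

\emph{The wall.} Insert in (\ref{Rloc}) a finite smooth partition of unity on a neighbourhood of $\overline\Omega$, each member being compactly supported in $\Omega$ or in a chart of the wall. Members of the first kind do not contribute, by (\ref{bulk}). Let $\eta$ be one of the second kind. In its chart $\Omega=\{x_3>\varphi(x')\}$, where $\varphi$ has Lipschitz constant $\ell$ on $\R^2$. By (C), the rotation to these axes does not affect $\tau$. We write
\[
x=(x',\varphi(x')+hs),\qquad dx=h\,dx'\,ds,\qquad s_0=\rho(1+\ell).
\]
For small $h$, the points of the support of $\eta$ with $s>s_0$ lie in $\Omega_h$, and the integrand of (\ref{Rloc}) vanishes at those with $s<-s_0$. There remains $|s|\le s_0$.

Put $\varphi_h(y')=[\varphi(x'+hy')-\varphi(x')]/h$. By (B) we may replace $(\Omega-x)/h$ by the region $\{z_3+s>\varphi_h(z')\}$. This is the image of the half-space $\{y_3>0\}$ under
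\[
\Phi_h(y)=(y',\,y_3+\varphi_h(y')-s),\qquad
J_h(y)=\begin{pmatrix}1&0\\ \nabla\varphi(x'+hy')^T&1\end{pmatrix}.
\]
By (C), the half-space is to be filled with the medium
\[
M_h(y)=\mathbf J_h^{-1}\,M(x+h\Phi_h(y))\,\mathbf J_h^{-T},
\]
which is $m(1+\ell)^2$-admissible. The function $\chi\circ\Phi_h$ is supported in $|y'|\le1$, $|y_3|\le1+\ell+s_0$. Using (B) again, we replace the half-space by a box $Q_+=(-l,l)^2\times(0,l)$, with $l$ independent of $h$, $x'$ and $s$:
\[
e_h(x)=\Tr\big[f(\cH_{Q_+,M_h})\;\chi\circ\Phi_h\big].
\]
In particular, (A) and the interior estimate show that
\begin{equation}
\sup_{x\in\R^3}|e_h(x)|\le C\qquad\text{for all small }h. \label{bound}
\end{equation}

Almost every $x'$ is a point of differentiability of $\varphi$ and a Lebesgue point of $\nabla\varphi$. At such a point $\Phi_h$ converges uniformly on $Q_+$ to an affine map $\Phi_0$, and $J_h$ converges in measure to the Jacobian of $\Phi_0$. Hence $M_h$ converges in measure to a constant medium, and $\chi\circ\Phi_h\to\chi\circ\Phi_0$ boundedly and almost everywhere. The last assertion of (A) lets us pass to the limit in the trace. Undoing $\Phi_0$ by (B) and (C), we find that the integrand of (\ref{Rloc}) tends to $\Delta(M(x_0),\mathbf n,\sigma)$, where
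\[
\Delta(M_0,\mathbf n,\sigma)=\tau\big(\{z:\mathbf n\cdot z>-\sigma\},M_0\big)-1_{\{\sigma>0\}}\,e^0(M_0).
\]
Here $x_0=(x',\varphi(x'))$, $\mathbf n$ is the inward unit normal at $x_0$, and $\sigma=s/\sqrt{1+|\nabla\varphi(x')|^2}$.

The function $\Delta$ vanishes for $\sigma<-1$ and, by (B), for $\sigma>m+1$. The range $|s|\le s_0$ therefore covers its support. Moreover $dx'\,ds=dS\,d\sigma$, where $dS$ is the element of area. Using dominated convergence and summing over the partition of unity, we obtain
\begin{equation}
\lim_{T\to\infty}R_T(f)=\frac12\int_{\partial\Omega}dS\int_{\R}\Delta(M(x),\mathbf n(x),\sigma)\,d\sigma . \label{limit}
\end{equation}
Also $\sup_{T>0}|R_T(f)|<\infty$, because $\sum_j|f(\omega_j/T)|\le CT^4\sum_j\omega_j^{-4}$ controls bounded $T$.

We fix one such function $f_*$ with $\int_0^\infty2\omega f_*\,d\omega=1$, and use it to define
\begin{equation}
b(M_0,\mathbf n)=\frac12\int_\R\Delta(M_0,\mathbf n,\sigma)\,d\sigma,\qquad
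\cB=\int_{\partial\Omega}b(M(x),\mathbf n(x))\,dS . \label{bdef}
\end{equation}

\subsection{Passage to the thermal sums}

The function that gives $\ln Z$ is singular at the origin. We reach it in three steps by means of the scaling rule
\begin{equation}
R_T(f(c\,\cdot))=c^{-2}R_{T/c}(f),\qquad c>0. \label{scale}
\end{equation}

First let $f\in\cS_1$ be arbitrary. The function $\tilde f(\omega)=f(\omega/2)-f(\omega)$ belongs to $\cS_1$ and vanishes at zero, and $f(\omega)=\sum_{k\ge1}\tilde f(2^k\omega)$ for $\omega\neq0$. Thus $R_T(f)=\sum_{k\ge1}4^{-k}R_{T/2^k}(\tilde f)$. It follows that $R_T(f)$ is bounded in $T$ and has a limit $R_\infty(f)$. By the Banach-Steinhaus theorem in the Fr\'echet space $\cS_1$, there are $C$ and $l_0$ such that
\begin{equation}
|R_T(f)|\le C\,\|\hat f\|_{C^{l_0}}\qquad(T>0,\ f\in\cS_1). \label{unif}
\end{equation}

Next let $\mathcal F$ be the class of real even integrable functions, continuous for $\omega\ne0$, such that $\hat f$ is smooth and
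\[
|\hat f^{(l)}(t)|\le C_l\,(1+|t|)^{-l},\qquad l=0,1,2,\dots
\]
Choose an even smooth $\vartheta$, supported in $[-1,1]$ and equal to one on $[-\frac12,\frac12]$. For $f\in\mathcal F$ define $f_k\in\cS_1$ by
\[
\hat f_0=\vartheta\hat f,\qquad \hat f_k(t)=2^k\,[\vartheta(t)-\vartheta(2t)]\,\hat f(2^kt)\quad(k\ge1).
\]
Then $f(\omega)=\sum_kf_k(2^k\omega)$ for $\omega\ne0$, and each Schwartz seminorm of $f_k$ is $O(2^k)$. The series may therefore be summed over the $\omega_j/T$, and integrated against $\omega$ and $\omega^2$, term by term. This gives $R_T(f)=\sum_k4^{-k}R_{T/2^k}(f_k)$. By (\ref{unif}) the terms are $O(2^{-k})$ uniformly in $T$, so the limit exists and
\begin{equation}
R_\infty(f)=\sum_k4^{-k}R_\infty(f_k). \label{series}
\end{equation}

Finally, these bounds involve only finitely many of the $C_l$. Hence $R_\infty$ defines an even tempered distribution, and by (\ref{scale}) it is homogeneous of degree one. Such a distribution is a multiple of $|\omega|$, since the derivatives of $\delta$ have negative degree. The multiple is fixed by $R_\infty(f_*)=\cB$. So $R_\infty(f)=\cB\int_0^\infty2\omega f\,d\omega$ for even Schwartz functions and, by (\ref{series}), on all of $\mathcal F$.

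The function $f=-\ln(1-e^{-|\omega|})$ belongs to $\mathcal F$, because
\[
\hat f(t)=\sum_{n\ge1}\frac{2}{n^2+t^2}=\frac{\pi t\coth\pi t-1}{t^2}.
\]
So does $-\omega f'=|\omega|/(e^{|\omega|}-1)$, whose transform is $(t\hat f)'$. Since $\int_0^\infty3\omega^2f\,d\omega=\pi^4/15$ and $\int_0^\infty2\omega f\,d\omega=2\zeta(3)$, we have proved our main result.

\begin{theorem}\label{T1}
Let $\Omega$ be a bounded Lipschitz domain and $M$ an admissible Lipschitz continuous medium. For every $f\in\mathcal F$, as $T\to\infty$,
\begin{equation}
\sum_jf(\omega_j/T)=\cV\,T^3\int_0^\infty3\omega^2f\,d\omega+\cB\,T^2\int_0^\infty2\omega f\,d\omega+o(T^2). \label{main}
\end{equation}
In particular, the partition function and the mean energy satisfy
\begin{align*}
\ln Z&=\frac{\pi^4}{15}\,\cV\,T^3+2\zeta(3)\,\cB\,T^2+o(T^2),\\
\langle E\rangle&=\frac{\pi^4}{5}\,\cV\,T^4+4\zeta(3)\,\cB\,T^3+o(T^3).
\end{align*}
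\end{theorem}

\subsection{The area coefficient}

By inversion, $b(M_0,-\mathbf n)=b(M_0,\mathbf n)$. For a parallelepiped filled with a constant medium we thus have $\cB=2\sum_{i=1}^3S_i\,b(M_0,\mathbf n_i)$, and the areas $S_i$ of the faces can be varied independently. So $b$ can be read from the spectra of parallelepipeds. In particular it does not depend on the choice of $f_*$.

Let $\varepsilon$ and $\mu$ be diagonal, with entries $\varepsilon_i$ and $\mu_i$. For a wall normal to the third axis, the computation of appendix A gives
\begin{equation}
b=\frac{\varepsilon_3\sqrt{\mu_1\mu_2}-\mu_3\sqrt{\varepsilon_1\varepsilon_2}}{16\pi}. \label{crystal}
\end{equation}
If $\varepsilon$ and $\mu$ are scalars, this applies to every direction and gives zero.

Consider now (\ref{grav}) with constant $\hat g$ and $\mathbf a$. The equations of a mode are $\curl\mathbf E=i\omega\mathbf B$ and $\curl\mathbf H=-i\omega\mathbf D$. Multiplying $(\mathbf E,\mathbf H)$ by $e^{-i\omega\mathbf a\cdot\mathbf x}$ takes the solutions for $\mathbf a=0$ bijectively to those for the given $\mathbf a$, and it preserves $X_0\oplus X$. The frequencies are therefore independent of $\mathbf a$. By (C), a linear map that takes $\hat g$ to the identity takes $\varepsilon$ to the identity. Hence a parallelepiped that is rectangular for $\hat g$ has the spectrum of an empty rectangular box of volume $\sqrt{\det\hat g}\,|\Omega|$ in flat space. Any plane can serve as one of its faces, so
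\[
b=0\quad\text{for all }\mathbf n,\qquad v=\frac{\sqrt{\det\hat g}}{3\pi^2}=\frac{\sqrt{-g}}{3\pi^2g_{00}^2}.
\]
The coefficients $\cV$ and $\cB$ involve only the pointwise values of $M$, so we arrive at the following.

\begin{theorem}\label{T2}
Under the hypotheses of Theorem \ref{T1}, $\cB=0$ for every isotropic medium and for the vacuum (\ref{grav}) of every stationary metric. In the latter case (\ref{tolman}) holds. Where the wall is normal to one of three common principal axes of a crystal, $b$ is given by (\ref{crystal}).
\end{theorem}

Formula (\ref{tolman}) is the Planck value at the local Tolman temperature $T/\sqrt{|g_{00}|}$, integrated over the proper volume. In flat space, dilating $\Omega$ is equivalent to raising $T$. The thermal part of the result of \cite{CPV} is thus recovered in the thermodynamic limit, for every Lipschitz shape, with an error that is negligible compared with the area.

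\section{Counting the Modes}

When $M$ is constant we can also treat sharp frequency cut-offs. We use the Fourier Tauberian argument \cite{Hormander} on shells parallel to the wall, as is done for scalar fields in \cite{Seeley,FL}. A weight $\omega^2$ removes the gauge modes, and (\ref{bound}) controls the layer next to the wall.

For a Borel set $A\subset\Omega$ and $\lambda\in\R$, define the odd functions
\[
\nu_A(\lambda)=\operatorname{sgn}\lambda\sum_{\omega_j\le|\lambda|}\omega_j^2\int_A|u_j|^2\,dx,\qquad
r_A(\lambda)=\nu_A(\lambda)-\tfrac35\,v(M)\,|A|\,\lambda^5 .
\]
Choose $\kappa\in\cS_1$ with $\kappa\ge0$, $\int\kappa=1$ and $\kappa>0$ on $[-1,1]$. Suppose that $\dist(A,\partial\Omega)\ge2md$. Applying (B) and (\ref{free}) to the function $\omega^2\kappa(d(\lambda-\omega))$, we get $\int\kappa(d(\lambda-\omega))\,dr_A(\omega)=0$ for all $\lambda$. This has two consequences:
\begin{gather}
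\nu_A(\lambda+1/d)-\nu_A(\lambda-1/d)\le C\,|A|\,d^{-1}(|\lambda|+1/d)^4, \label{window}\\
\int\kappa(s)\,r_A(\lambda+s/d)\,ds=0 . \label{mean}
\end{gather}
The first holds because $\nu_A$ is non-decreasing. The second holds because its left side is odd in $\lambda$ and has zero derivative. We subtract (\ref{mean}) from $r_A(\lambda)$ and estimate $r_A(\lambda)-r_A(\lambda+s/d)$ by applying (\ref{window}) at most $1+|s|$ times. The result is
\begin{equation}
|r_A(\lambda)|\le C\,|A|\,d^{-1}(|\lambda|+1/d)^4 . \label{rA}
\end{equation}

For large $T$, divide $\Omega$ into the layer $A_*=\{\dist(x,\partial\Omega)\le2m/T\}$ and the shells
\[
A_k=\{2^{k+1}m/T<\dist(x,\partial\Omega)\le2^{k+2}m/T\},\qquad k\ge0 .
\]
Since the wall is Lipschitz, $|A_*|\le C/T$ and $|A_k|\le C2^k/T$. With $d=2^k/T$, (\ref{rA}) gives $|r_{A_k}(\lambda)|\le C(|\lambda|+T)^4$. In the layer we use (\ref{bound}) for $f=\omega^2\kappa\ge0$ and $h=1/T$:
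\[
\nu_{A_*}(T)\le CT^2\,\Tr\big[f(h\cH)1_{A_*}\big]\le CT^5\int_{\dist(x,\partial\Omega)\le(2m+1)h}e_h(x)\,dx\le CT^4 .
\]
Only $O(\ln T)$ shells are non-empty, so $r_\Omega(T)=O(T^4\ln T)$. The number of frequencies $\omega_j\le\lambda$ is then
\[
N(\lambda)=\frac{\nu_\Omega(\lambda)}{\lambda^2}+2\int_0^\lambda\frac{\nu_\Omega(\omega)}{\omega^3}\,d\omega=\cV\lambda^3+O(\lambda^2\ln\lambda).
\]

A slight smoothing removes the logarithm. Let $p$ be even, absolutely continuous and supported in $[-1,1]$, and for $0<\theta<1$ put
\[
\|p\|_\theta=\sup|p|+\sup_{s\neq0}|s|^{-\theta}\,\|p'(\cdot+s)-p'\|_{L^1}.
\]
We have $2T^4R_T(\omega^2p)=\int p(\lambda/T)\,dr_\Omega(\lambda)$. The layer contributes at most $CT^4\sup|p|$. By an integration by parts and (\ref{mean}), the shell $A_k$ contributes
\[
\int ds\,\kappa(s)\int\big[p'(\omega-2^{-k}s)-p'(\omega)\big]\,r_{A_k}(T\omega)\,d\omega .
\]
Here $|\omega|\le1+|s|$ on the support of the integrand, so this is at most $C\|p\|_\theta\,2^{-k\theta}T^4$ in absolute value. Summing over $k$, we get $|R_T(\omega^2p)|\le C\|p\|_\theta$ for all large $T$.

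For $\alpha>0$, the function $(1-4\omega^2)_+^\alpha$ is the sum of an even function in $C_c^\infty$ and a function $\omega^2p$, where $p$ is supported in $[-\frac12,\frac12]$ and $\|p\|_{\theta'}<\infty$ for $\theta'<\min(\alpha,1)$. The mollifications of $p$ converge to $p$ in $\|\cdot\|_\theta$ for $\theta<\theta'$, and Theorem \ref{T1} applies to each of them multiplied by $\omega^2$. The uniform bound extends (\ref{main}) to $(1-4\omega^2)_+^\alpha$. Setting $T=2\lambda$, we obtain the electromagnetic counterpart of the theorem of \cite{FL}.

\begin{theorem}\label{T3}
Let $\Omega$ be a bounded Lipschitz domain and $M$ a constant admissible medium. As $\lambda\to\infty$,
\[
N(\lambda)=\cV\lambda^3+O(\lambda^2\ln\lambda),
\]
and for every $\alpha>0$
\[
\sum_j\Big(1-\frac{\omega_j^2}{\lambda^2}\Big)_+^\alpha
=\frac{\Gamma(\frac52)\,\Gamma(\alpha+1)}{\Gamma(\alpha+\frac52)}\,\cV\lambda^3+\frac{\cB\,\lambda^2}{\alpha+1}+o(\lambda^2).
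\]
For an empty cavity in flat space, $\cV=|\Omega|/3\pi^2$ and $\cB=0$.
\end{theorem}

\section{Conclusions}

We have obtained the partition function of the massless DKP field through the order of the area term, for any Lipschitz cavity in a stationary background. The cancellation of this term, known for smooth walls in flat space, survives Lipschitz roughness, the curvature of space-time and the dragging of frames. Birefringence can destroy it. For instance, a wall normal to the optic axis of a non-magnetic uniaxial crystal carries the free energy $-\zeta(3)(\varepsilon_\parallel-\varepsilon_\perp)T^3/8\pi$ per unit area.

Some questions remain open. We have not evaluated (\ref{bdef}) in closed form for a wall oblique to the axes of a crystal. The power $\lambda^2$ in the estimate for $N(\lambda)$ cannot be lowered when $\cB\ne0$, but we have not decided whether the logarithm is necessary, nor whether the remainder $o(T^2)$ is optimal. Our hypotheses also exclude dispersion, horizons and ergoregions.

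\appendix

\section{Modes of a rectangular cavity}

Let $\Omega=\prod_i(0,L_i)$, let $\varepsilon$ and $\mu$ be constant and diagonal, and let $k_i=\pi n_i/L_i$ with integers $n_i\ge0$. Consider the fields
\[
E_1\propto\cos k_1x_1\,\sin k_2x_2\,\sin k_3x_3,\qquad
H_1\propto\sin k_1x_1\,\cos k_2x_2\,\cos k_3x_3,
\]
together with their cyclic permutations. They form an orthogonal basis of $L^2(\Omega;\mathbb C^6)$ contained in the domain of $\cH$, and those with a given $k$ span an invariant subspace.

If all $n_i>0$, the block is equivalent to $\cH_M(k)$ and gives the two frequencies $\omega_\pm(k)$. On the plane $k_3=0$ these two branches become
\[
\omega_E^2=\frac1{\varepsilon_3}\Big(\frac{k_1^2}{\mu_2}+\frac{k_2^2}{\mu_1}\Big),\qquad
\omega_H^2=\frac1{\mu_3}\Big(\frac{k_1^2}{\varepsilon_2}+\frac{k_2^2}{\varepsilon_1}\Big).
\]
For $n_3=0$ and $n_1,n_2>0$ only $E_3,H_1,H_2$ survive, so only $\omega_E$ occurs in the cavity. If two of the $n_i$ vanish there is no positive frequency.

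Take an even $f\in C_c^\infty(\R\setminus\{0\})$. The function $\sum_\pm f(\omega_\pm(k)/T)=\frac12\tr f(\cH_M(k/T))$ is smooth and compactly supported in $k/T$, and even in each $k_i$. By Poisson summation, one eighth of its sum over all $n\in\mathbb Z^3$ equals the volume term of (\ref{main}) up to $O(1)$. On the quadrant $n_3=0$, $n_1,n_2>0$, this lattice sum gives weight $\frac12$ to both branches, whereas the true weights are $1$ and $0$. The correction from this quadrant is
\begin{multline*}
\frac12\sum_{n_1,n_2>0}\big[f(\omega_E/T)-f(\omega_H/T)\big]\\
=\frac{L_1L_2}{8\pi}\big(\varepsilon_3\sqrt{\mu_1\mu_2}-\mu_3\sqrt{\varepsilon_1\varepsilon_2}\big)\,T^2\int_0^\infty2\omega f\,d\omega+O(T).
\end{multline*}
The other two coordinate planes give the analogous terms, and the axes give $O(T)$. The two faces normal to the third axis have total area $2L_1L_2$, which yields (\ref{crystal}).

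\end{document}
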